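\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cS{\mathcal S}
\def\rR{\mathsf R}
\def\sE{\mathsf E}
\def\sG{\mathsf G}
\def\ri{\mathrm i}
\def\II{\operatorname{II}}
\def\tr{\operatorname{tr}}
\def\im{\operatorname{im}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Austere Submanifolds with Rulings of Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give the local classification of austere submanifolds $M^n\subset\R^N$ ruled by $(n-2)$-planes, for all $n$ and $N$.
Besides generalized helicoids and submanifolds with Gauss map of rank at most two, there are three types.
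In the symmetric type, the rulings form an orbit of $\R^2$ or $SU(2)$.
In the isotropic type, they form a harmonic map with null derivative.
In the Lawson type, they are assembled from ruled minimal surfaces in $S^3$ by means of Clifford modules.
For $n=4$ this completes the classification of Ionel and Ivey, and determines all 2-ruled austere hypersurfaces in $\R^5$ with nondegenerate Gauss map.
\end{abstract}
\maketitle

\section{Introduction}
A submanifold $M^n\subset\R^N$ is called {\em austere} when each shape operator has the same spectrum as its negative.
Harvey and Lawson \cite{HL} introduced this strengthening of minimality as the condition for the conormal bundle to be special Lagrangian.
Bryant \cite{Br} classified the austere 3-folds, and Dajczer and Florit \cite{DF} the austere submanifolds whose Gauss map has rank two.
Ionel and Ivey \cite{II} studied austere 4-folds ruled by 2-planes, going through Bryant's list of possible second fundamental forms.
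They classified these except for hypersurfaces with nondegenerate Gauss map, whose existence they left open.
In higher dimensions, Dajczer and Vlachos \cite{DV} described the $(n-2)$-ruled austere submanifolds of $\R^{n+2}$ with Gauss map of rank four, assuming that the rulings have a totally geodesic orthogonal cross-section.
Here we classify the $(n-2)$-ruled austere submanifolds with no assumption on dimension, codimension, rank or cross-sections.

The model for such a result is the case of $(n-1)$-ruled minimal submanifolds \cite{BDJ}.
These are the {\em generalized helicoids}
$$(u,t_1,\dots,t_{n-1})\mapsto(\lambda_0u,\ t_1e^{\ri\lambda_1u},\dots,t_{n-1}e^{\ri\lambda_{n-1}u}),\qquad \lambda_j\in\R .$$
They are austere, and we will use the following characterization.

\begin{theorem*}[Bryant \cite{Br}]
Let $M$ be austere. Suppose that at each point the quadratic forms $\II\cdot\xi$, for $\xi$ normal, span a space of dimension at least two and have a common linear factor.
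Then $M$ is locally congruent to a generalized helicoid.
\end{theorem*}

Consider now a family of $(n-2)$-planes parametrized by a surface $L$, and let $\rR$ be the reflection in the variable plane.
The velocity $\Phi=\frac12(d\rR)\rR$ is a 1-form on $L$ whose values are Killing fields of $\R^N$.
Three types of families will occur. We use the same names for the submanifolds they sweep out, always omitting singular points.

\medskip
\noindent{\em Symmetric type.} This comprises the {\em two-parameter helicoids}
\begin{equation}\label{heli}
(u,t)\mapsto\bigl(\ell(u),\ t_1e^{\ri\ell_1(u)},\dots,t_{n-2}e^{\ri\ell_{n-2}(u)}\bigr),\qquad u\in\R^2,
\end{equation}
where $\ell:\R^2\to\R^2$ and $\ell_j:\R^2\to\R$ are linear, and the cones $\rho(SU(2))E_0$.
Here $\rho$ is an orthogonal representation, and $E_0$ is the fixed space of an orthogonal involution $\rR_0$ with $\rR_0\rho(a)\rR_0=\rho(\tau a\tau^{-1})$, where $\tau=\operatorname{diag}(\ri,-\ri)$.
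Examples of such cones are the real $p\times3$ matrices of rank one, and those of rank two.

\medskip
\noindent{\em Isotropic type.} There is a complex coordinate $z$ on $L$ such that
\begin{equation}\label{iso}
\partial_{\bar z}\Phi_z+\partial_z\Phi_{\bar z}=0,\qquad \Phi_z(p)\cdot\Phi_z(p)=0\quad\text{for all }p\in\R^N .
\end{equation}
The first equation says that the family is a harmonic map into the affine Grassmannian.
For cones, the second says that this map and its orthogonal complement are strongly conformal in the sense of \cite{BW}.
The examples of \cite{DV} are of this type.

\medskip
\noindent{\em Lawson type.} Take finitely many of Lawson's ruled minimal surfaces \cite{La},
\begin{equation}\label{lawson}
s_j(u,v)=\bigl(\cos(\omega_jv)e^{\ri\lambda_ju},\ \sin(\omega_jv)e^{\ri\mu_ju}\bigr)\in S^3,
\end{equation}
allowing them to degenerate to circles. Take also constants $\kappa,\kappa'$, and require one of the following:
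\begin{itemize}
\item[(a)] $\lambda_j=\mu_j$ for all $j$;
\item[(b)] $\kappa'=0$, each $\omega_j$ is $0$ or $1$, and $\lambda_j^2-\mu_j^2$ is the same for all $j$ with $\omega_j=1$.
\end{itemize}
Let $c_j$ be a Clifford system \cite{FKM} on the linear span of $s_j$, that is, a linear map into the symmetric operators of a Euclidean space with $c_j(s)^2=|s|^2$.
The planes are
\begin{equation}\label{lawsonplanes}
\{(\kappa u,\kappa'v)\}\times\R^l\times\prod_j\ker\bigl(c_j(s_j(u,v))-1\bigr).
\end{equation}
One example, in quaternionic notation, is the 6-fold $\{(q,\,e^{\mathbf iu}e^{\mathbf jv}q,\,u)\}\subset\mathbb H^2\times\R$.
We have not found this type in the literature.

\medskip
Our main result says that nothing else occurs.

\begin{theorem}\label{main}
Let $M^n\subset\R^N$ be austere and ruled by $(n-2)$-planes.
Then every point of an open dense subset of $M$ has a neighborhood congruent to an open subset of one of the following:
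\begin{enumerate}
\item a minimal submanifold whose Gauss map has rank at most two;
\item a generalized helicoid;
\item a submanifold of symmetric type;
\item a submanifold of isotropic type;
\item a submanifold of Lawson type.
\end{enumerate}
Conversely, all of these are austere.
\end{theorem}

The classes overlap. Class (1) is described in \cite{DF}, and taking cones gives the corresponding classification in spheres.
The isotropic type is reduced to \eqref{iso}, not parametrized.
This is to be expected, because for any conformal minimal surface $s$ in a sphere and any Clifford system $c$, the reflections $\rR=c(s)$ satisfy \eqref{iso}.
In dimension four, however, the equations can be integrated.

\begin{theorem}\label{four}
On an open dense set, a 2-ruled austere 4-fold is locally in class {\rm(1)} or {\rm(2)}, or is a two-parameter helicoid, or is parametrized by
\begin{equation}\label{weier}
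(z,w)\mapsto\Re\bigl(h(z)+w\,\epsilon(z)\bigr),
\end{equation}
where $h,\epsilon$ are holomorphic curves in $\C^N$ and $h',\epsilon,\epsilon'$ span an isotropic subspace.
Up to congruence, the hypersurfaces of $\R^5=\C^2\times\R$ with nondegenerate Gauss map among these are exactly the graphs
\begin{equation}\label{graph}
t=a\arg z_1+b\arg z_2,\qquad ab\ne0 .
\end{equation}
\end{theorem}

The graphs \eqref{graph} are known minimal hypersurfaces \cite{CH,Ho}, and related minimal submanifolds appear in \cite{LL}.
What Theorem \ref{four} adds is that they are the only examples.

We do not classify second fundamental forms. Instead, we view austerity as two polynomial identities along each ruling.
These are derived in \S2, and solved in \S3 and \S4 according to the ranks in a pencil of linear maps.
Sections 5, 6 and 7 integrate the three resulting types, and \S8 treats dimension four.

\section{The structure equations}
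Let $L$ be a local space of rulings of $M$.
All ranks and alternatives below are semialgebraic conditions on jets, so we may pass to an open dense set on which they are locally constant.
A dot denotes the Euclidean product, extended complex-bilinearly.

Regard $\R^N$ as the hyperplane $x_0=1$ in $\R^{N+1}$.
Let $U$ be the linear span of the ruling, $E=U\cap\{x_0=0\}$ its direction, and $W$ the orthogonal complement of $E$ in $\{x_0=0\}$.
With respect to $\R^{N+1}=U\oplus W$, the flat connection over $L$ splits as
$$d=\nabla+\Phi,\qquad \Phi=\begin{bmatrix}0&-\beta^T\\ \phi&0\end{bmatrix},\qquad \beta=\phi|_E ,$$
where $\nabla$ preserves $x_0$ and the metrics of $E$ and $W$. In coordinates on $L$, flatness gives
\begin{equation}\label{flat}
\nabla_a\Phi_b=\partial_a\Phi_b-[\Phi_a,\Phi_b]=\nabla_b\Phi_a,\qquad [\nabla_a,\nabla_b]=-[\Phi_a,\Phi_b].
\end{equation}

Fix a point of $L$, with tangent plane $T$.
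The {\em pencil} is $\Pi=\{\phi_X: X\in T\}$, and its {\em members} are the maps $\phi_Z$ with $0\ne Z\in T\otimes\C$.
Modulo $\Pi$, the expression $\psi_{ab}=\nabla_a\phi_b$ is a symmetric tensor. For $x\in U$ and $\xi\in W$ put
\begin{gather*}
f_X(x,\xi)=\phi_Xx\cdot\xi,\qquad C_{XY}(x,\xi)=\psi_{XY}x\cdot\xi,\\
g_{XY}(x)=\phi_Xx\cdot\phi_Yx,\qquad P_{XY}(\xi)=\beta_X^T\xi\cdot\beta_Y^T\xi .
\end{gather*}
Let $N_x\subset W$ and $I_\xi\subset U$ be the subspaces defined by $f(x,\xi)=0$.

The forms $C,g,P$ take values in $\cS=S^2T^*$. Given a basis $X,Y$ of $T$, this space carries the Lorentzian product
$$\langle A,B\rangle=A_{XX}B_{YY}+A_{YY}B_{XX}-2A_{XY}B_{XY}$$
and a cross product. Definite forms are timelike.
If $\theta\neq0$ is a covector with $\theta(Y)=0$, then $A\perp\theta^2$ means $A_{YY}=0$.
We write $[A]$ for the class of $A$ up to scale, and $r_Y=g_{XY}/g_{YY}$. For non-real $Z$ we abbreviate
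$$G=g_{ZZ},\quad H=g_{Z\bar Z},\quad Q=P_{ZZ},\quad H'=P_{Z\bar Z}.$$

\begin{prop}\label{crit}
$M$ is austere if and only if, for all $x\in M$ and $\xi\in N_x$,
\begin{equation}\label{aus}
\langle C(x,\xi),g(x)\rangle=0,\qquad\langle C(x,\xi),P(\xi)\rangle=0 .
\end{equation}
\end{prop}
\begin{proof}
The tangent space at $x$ is $E\oplus\{\phi_Xx\}$, and the normal space is $N_x$.
In a $g$-orthonormal basis of $T$, the shape operator of $\xi$ is
$\left[\begin{smallmatrix}0&B\\B^T&C\end{smallmatrix}\right]$, where $BX=\beta_X^T\xi$ and $B^TB=P$.
Its rank is at most four, so its spectrum is symmetric exactly when its first and third powers are traceless.
The first trace is $\langle C,g\rangle$. When that vanishes, the other is $3\tr(PC)=-3\langle C,P\rangle$.
\end{proof}

Being homogeneous and polynomial, equations \eqref{aus} hold on the complex Zariski closure $I$ of the cone over these pairs $(x,\xi)$.
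We will use two elementary facts repeatedly.

\begin{lemma}\label{line}
{\rm(a)} Let $0\neq K\in\cS$. Let $\Lambda\neq0$ be a linear map and $q$ a quadratic map from $\R^2$ to $\cS$, with $\Lambda$ pointwise orthogonal to $K$ and $q$.
Then either $K\times q$ vanishes at a nonzero point, or $K$ and the values of $q$ lie in a plane.

{\rm(b)} Let $Y$ and $\xi_*$ be real, with $\phi_Y^T\xi_*=0$ and $P(\xi_*)\ne0$.
Let $\Lambda:I_{\xi_*}\to\cS$ be linear and pointwise orthogonal to $g$ and $P(\xi_*)$.
If, on the hyperplane $I_{\xi_*}$, the form $g_{YY}$ has rank at least two and $r_Y$ is not constant, then $\Lambda=0$.
\end{lemma}
\begin{proof}
(a) If $\Lambda$ has rank one, the second alternative holds. Otherwise $K\times q$ is $\Lambda$ times a linear form.

(b) Since $P(\xi_*)$ is a multiple of $\theta^2$, we have $\Lambda_{YY}=0$ and $2\Lambda_{XY}g_{XY}=\Lambda_{XX}g_{YY}$.
The form $g_{YY}$ is irreducible over $\R$ and does not divide $g_{XY}$. Hence $\Lambda_{XY}=\Lambda_{XX}=0$.
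\end{proof}

Let $\ker\phi$ be the common kernel of the pencil, $W_1$ the span of its images, and $W_0=W\cap W_1^\perp$.
Put $d_U=\dim(U/\ker\phi)$ and $d_W=\dim W_1$.

\begin{lemma}\label{small}
If $d_U\le2$, or $d_W\le2$, or some member has rank one, then $M$ is in class {\rm(1)} or {\rm(2)}.
\end{lemma}
\begin{proof}
Work at a generic point $x$. If $B=0$ for all normals, the Gauss map has rank at most two.
This covers $d_W\le2$, and therefore also $d_U=1$ and non-real members of rank one.

Suppose the maps $B$ are not all zero but kill a common real vector $Y$, as happens when $\phi_Y$ has rank one.
Then \eqref{aus} gives $C_{YY}=0$, so $\II$ vanishes on a hyperplane.

If $d_U=2$, the covectors $\phi_X^T\xi$ annihilate both $x$ and $\ker\phi$. So $B=\lambda(\xi)\otimes e$ for a fixed $e\in E$, and $P=\lambda^2$.
If $\lambda$ is not onto $T^*$, we are in one of the previous cases.
If it is onto, then $C=0$ by Lemma \ref{line}(a), since $g$ is definite.

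In both situations the forms $\II\cdot\xi$ have a common linear factor.
If they span a line, the Gauss map has rank two. Otherwise Bryant's theorem applies.
\end{proof}

From now on we exclude the cases of Lemma \ref{small}.
By Kronecker's theorem \cite[Ch.~XII]{Ga}, the induced pencil $U/\ker\phi\to W_1$ is a direct sum of a square pencil with nonzero determinant, blocks $L_k$, and transposed blocks $L_k^T$.
Here $L_k$ is the multiplication $T\otimes S^{k-1}T\to S^kT$, all of whose members have rank $k$.
The only remaining pencil of generic rank two is therefore $L_1\oplus L_1^T$. We postpone it to \S5.

Suppose then that the generic rank is at least three.
The complex set $\Delta=\bigcup_Z\ker\phi_Z$ has codimension at least two, so the part of $\{f=0\}$ over $\Delta$ has codimension at least three.
Hence $\{f=0\}$ is a reduced irreducible complete intersection, and it equals $I$.
In particular, \eqref{aus} holds on every fibre $N_x$ and $I_\xi$, including the exceptional ones.

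\begin{lemma}\label{divide}
Suppose that $\Delta$ has codimension at least two, and let $\chi,\chi_j:U\to W$ be linear.

{\rm(a)} If $\chi x\cdot\xi=0$ on $I$, then $\chi\in\Pi$.

{\rm(b)} Let $a_j(x)$ be a regular sequence of forms of equal degree, no component of whose common zero set lies in $\Delta$.
If $\sum a_j(x)\,\chi_jx\cdot\xi=0$ on $I$, then $\sum a_j(x)\chi_jx=0$ after subtracting elements of $\Pi$ from the $\chi_j$.
If the $a_j$ are quadratic, it follows that all $\chi_j\in\Pi$.
\end{lemma}
\begin{proof}
Off $\Delta$ the map $X\mapsto\phi_Xx$ has local left inverses. So $\sum a_j\chi_jx=\phi_{h(x)}x$ with $h$ regular off $\Delta$, and therefore polynomial.
Taking the single coefficient $a_1=1$ proves (a).

In (b), the left inverses show that $h$ lies in the ideal $(a_j)$ at the generic point of each component of its zero set.
Complete intersections are unmixed, so $h=\sum a_jX_j$ with constant $X_j$.
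Finally, a regular sequence has only Koszul syzygies, so a regular sequence of quadrics has no linear ones.
\end{proof}

\section{Solving the identities along a ruling}
This section and the next prove the following.

\begin{prop}\label{key}
Suppose the generic rank is at least three, no member has rank one, and $C\not\equiv0$ on $I$.
Then one of $[g]$, $[P]$, $[C]$ is constant on $I$.
\end{prop}

Assume throughout that $[g]$ and $[P]$ are not constant.
Restrict $x$ and $\xi$ to complements of $\ker\phi$ and $W_0$ passing through a generic real point of $I$.
It suffices to prove that $[C]$ is constant there, because the constant is determined by $C\perp g$.
Identifying the second complement with $W_1$, we may thus assume $\ker\phi=0$ and $W_0=0$.

Then $P_{XY}=(\phi_X^T\xi,\phi_Y^T\xi)$ for a semidefinite form $(\ ,\ )$ on $U^*$.
This form is either definite, in which case we put $E=U$, or has null line $\R x_0$.
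In Cases 1 and 2 we allow the degenerate form, if there is one, to be on either side. Then $U$ and $W$ may be interchanged.

\subsection*{Case 1: a non-real member $\phi_Z$ has rank two}
Then $d_U,d_W\le4$. If both equal three, $\det\phi$ also has a real root, and we are in \S4.
So assume $d_W=4$, and write $f_Z=z_1\zeta_1+z_2\zeta_2$, where $\zeta_1,\zeta_2$ are complex coordinates on $W$.
The normals at $x$ are $\zeta=t(z_2,-z_1)$ with $t\in\C$.

Here $G$ is a nonzero quadratic in $z_1,z_2$, so it is reducible, while $H$ is a definite Hermitian form in $z_1,z_2$, so it is irreducible.
Also $Q=t^2Q_0(z)\neq0$ and $H'=|t|^2H_0(z)$. Write
$$C_{ZZ}=tA+\bar t\bar A',\qquad C_{Z\bar Z}=tB+\bar t\bar B,$$
with $A,A',B$ quadratic in $x$. Comparing powers of $t$ and $\bar t$ in \eqref{aus} gives
$$A'Q_0=0,\qquad \bar AQ_0=2BH_0,\qquad A\bar G+A'G=2BH .$$
So $A'=0$, $A=kH$ and $2B=k\bar G$ for a constant $k\ne0$. It follows that $H_0$ is a multiple of $H$, and $Q_0$ a multiple of $\bar G$.

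This is impossible when $d_U=4$. When $d_U=3$ we may take $z_1$ real, and then $Q_0$ is a multiple of $z_1^2$.
But the coefficient of $z_2^2$ in $Q_0$ equals the coefficient of $|z_2|^2$ in $H_0$, which is nonzero. So this case does not occur.

\subsection*{Case 2: every member has rank three}
Interchanging $U$ and $W$ if necessary, the blocks $L_k$ have total rank three or two.
Consider the irreducible family of pairs $(Y,\xi_*)$ with $\phi_Y^T\xi_*=0$. A generic real pair has $P(\xi_*)\ne0$.

\medskip
(a) {\bf The pencil is $L_3$, $L_2\oplus L_1$ or $3L_1$.}
Here $d_U=3$, and $g_{YY}$ is definite for generic real $Y$.
By Lemma \ref{line}(b), either $C(\cdot,\xi_*)=0$ on every $I_{\xi_*}$, or $r_Y$ is constant on every $I_{\xi_*}$.

For $x$ in an open set, the vectors $\xi_*$ in $N_x$ span $N_x$.
Indeed, in $\mathbb P(N_x)$ they form two points, a nondegenerate conic and a nondegenerate quadric, respectively.
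So the first alternative gives $C=0$.

Consider the second alternative. For $L_2\oplus L_1$ and $3L_1$, the planes $I_{\xi_*}$ vary when $Y$ is fixed, and any two of them meet.
So every $r_Y$ is constant on $U$, and $[g]$ is constant.

For $L_3$ we have $I_{\xi_*}=\{Yp:p\in T\}$, and the condition says that the logarithmic derivative of $|Y^2p|^2$ with respect to $Y$ is independent of $p$.
So the forms $p\mapsto|Y^2p|^2$ are all proportional, and they have a common non-real null vector $p$.
Thus $Y^2p$ is null for all complex $Y$. Put $Y=\bar p+tp$. The coefficient of $t$ gives $\bar p^2p\cdot\bar pp^2=0$.
Then the metric of $W$ has nullity at least two, a contradiction.

\medskip
(b) {\bf The pencil is $L_2\oplus L_1^T$ or $2L_1\oplus L_1^T$.}
Write $U=U'\oplus U''$, with both summands two-dimensional, and $f=f'(x',\xi)+\xi_0\lambda(x'')$.
Here $\lambda:U''\to T^*$ is an isomorphism, and $\xi_0=v\cdot\xi$ is the coordinate of the block $L_1^T$.

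Suppose $v$ is not null. For a generic pair, $I_{\xi_*}$ contains $U''$, on which $r_Y$ is not constant, and $g_{YY}$ has rank two on $I_{\xi_*}$.
So $C(\cdot,\xi_*)=0$ on $I_{\xi_*}$ by Lemma \ref{line}(b).
For generic $x$, every $\xi\in N_x$ with $\xi_0=0$ is such a $\xi_*$, because the covectors $\phi_X^T\xi$ annihilate both $x$ and $U''$.
Lemma \ref{divide}(a), applied to $f'$, now gives $C=\xi_0\Lambda(x)$ on $I$ with $\Lambda$ linear.
By Lemma \ref{line}(b) again, $\Lambda$ vanishes on the hyperplanes $I_{\xi_*}$. So $C=0$.

Suppose $v$ is null. Then $g$ depends only on $x'$, and a generic $I_\xi$ projects isomorphically to $U'$.
By Lemma \ref{line}(a), $[P]$ takes values in the line or conic that contains the values of $[g]$.
This is impossible, because $[P]$ takes all the degenerate values $[\theta^2]$ as well as definite ones.

\subsection*{Case 3: all ranks are at least three, and the generic rank is at least four}
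A singular point of $I$ satisfies $\phi_Zx=0$ and $\phi_Z^T\xi=0$ for some $Z$. So the singular set has codimension at least four in $I$.
Grothendieck proved that a local complete intersection ring which is factorial in codimension at most three is factorial \cite[XI, 3.14]{Gr}.
Hence the bigraded coordinate ring of $I$ is factorial.

Write $C=m\hat C$, where the entries of $\hat C$ have no common factor. Then $g\times P=\mu\hat C$ for some $\mu$ in the ring.
If $\hat C$ has bidegree $(0,0)$, we are done.

If it has bidegree $(1,0)$, its image is a plane, since it contains no timelike vector.
Then \eqref{aus} reads $\lambda_1(x)P^1(\xi)+\lambda_2(x)P^2(\xi)=0$, where $\lambda_1,\lambda_2$ are coprime and $P^1,P^2$ are two independent components of $P$.
So $P^1=P^2=0$ and $[P]$ is constant. Bidegree $(0,1)$ is excluded in the same way.

It remains to exclude bidegree $(1,1)$. Then $\mu$ is a real bilinear form, and so
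\begin{equation}\label{hyp}
\text{$g\times P$ vanishes on a hyperplane of each fibre $N_x$ and $I_\xi$.}
\end{equation}

\medskip
(a) {\bf Real members are invertible.}
First suppose $P(\xi_*)=0$ for a real $\xi_*\neq0$. Then $\phi^T\xi_*=x_0\theta$ for some $\theta\in T^*$. Let $\theta(Y)=0$; we claim that $\phi_Y$ is injective.

For generic $x$, adding multiples of $\xi_*$ moves $(\phi_Yx)^\perp$ into $N_x$ without changing $P$.
So $g(x)\times P=0$ on a hyperplane of $(\phi_Yx)^\perp$.
If $\phi_Yx_*=0$ with $x_*\neq0$, replace $x$ by $x+tx_*$ and let $t\to\infty$.
Then $[g]\to[\theta^2]$, so $\beta_Y^T$ vanishes on a hyperplane of $(\phi_Yx)^\perp$.
Hence $\im\phi_Y=\im\beta_Y+\R\phi_Yx$ has dimension at most two. This contradiction proves the claim.

Now let $\phi_Y$ be any real member with a kernel vector $x_*$.
By \eqref{hyp}, $P_{YY}$ vanishes on a hyperplane of the hyperplane $N_{x_*}$, so $\phi_Y$ has rank at most three.
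Hence $\phi_Y^T\xi_*=0$ for some $\xi_*\ne0$.
If $P(\xi_*)\ne0$, the same argument on $I_{\xi_*}$ shows that the rank is at most two. If $P(\xi_*)=0$, the claim is contradicted.
So all real members are injective, and $g(x)$ is definite for all real $x\ne0$.

By \eqref{hyp}, each real $P(\xi)$ is definite or zero. So $\beta_Y(E)=W_*^\perp$ for all real $Y$, where $W_*=\ker\beta^T$.
Suppose the form on $U^*$ is degenerate. Since every $\phi_Y$ is injective, $\xi_*\mapsto\theta$ maps $W_*$ onto $T^*$.
Then $W_*$ moves all of $W$ into $N_x$, so $g(x)\times P=0$ on a hyperplane of $W$.
Two such hyperplanes with different $[g(x)]$ meet in $W_*$. This gives $\dim E\le2$, contradicting $d_U\ge4$.
So both forms are definite, all real members are invertible, and $d_U=d_W=d$ is even.

\medskip
(b) {\bf The pencil is a single complex Jordan block with $d=4$.}
Let $\phi_Zx_*=0$, and call the real plane $U'$ spanned by $\Re x_*$ and $\Im x_*$ an {\em eigenplane}.
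On it $\phi_Zx=yw$, where $y$ is a complex coordinate.
So in the hyperbolic plane of definite forms, $[g]$ traces a circle, possibly of radius zero, centered at the form with null direction $Z$.

The subspace $W'=\phi(U')^\perp$ has dimension $d-2$, and $U'\times W'\subset I$.
It contains an eigenplane of $\phi^T$ for each root of the quotient pencil on $U/U'$.
By \eqref{hyp}, the circle that $[P]$ traces on such a plane coincides with the first circle. So $Z$ and $\bar Z$ are the only roots of $\det\phi$.

If some circle has positive radius, two of its points give hyperplanes of $W'$ with zero intersection, so $d=4$.
Otherwise $Q=0$ on each $W'$. Then $\phi_Z^TW'$ is isotropic in a space of dimension $d-2$, so the quotient by every eigenplane is semisimple.
The pencil itself is not semisimple, or else $[g]$ would be constant. Hence it is a single complex Jordan block of size two.
In either case $d=4$, and since $\phi_Z$ has rank three, there are complex coordinates in which
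$$\phi_Zx=y_1w_1+y_2w_2+\bar y_1\bar w_2,\qquad \phi_Z^T\xi=\zeta_1\epsilon_1+\zeta_2\epsilon_2+\bar\zeta_2\bar\epsilon_1 .$$
Here $\zeta_j=w_j\cdot\xi$, and $\epsilon_j$ is the covector $y_j$.

\medskip
(c) {\bf Radius zero.} Here $w_2\cdot w_2=0$ and $(\epsilon_1,\epsilon_1)=0$.
Put $\alpha=w_1\cdot w_2/|w_2|^2$ and $\alpha'=(\epsilon_1,\epsilon_2)/|\epsilon_1|^2$.
At $x=(ty_1,1)$, with $t$ small and real, the normals satisfy $\zeta_2=-ty_1\zeta_1+O(t^2)$. Hence
$$\frac GH=2t(\alpha y_1+\bar y_1)+O(t^2),\qquad \frac Q{H'}=-2t\Bigl(\alpha'y_1\frac{\zeta_1}{\bar\zeta_1}+\bar y_1\Bigr)+O(t^2).$$
By \eqref{hyp} these agree for some normal, so $|\alpha y_1+2\bar y_1|=|\alpha'y_1|$ for all $y_1$.
Thus $\alpha=0$ and $|\alpha'|=2$. Interchanging $U$ and $W$ gives $\alpha'=0$, a contradiction.

\medskip
(d) {\bf Positive radius.} Treat conjugate coordinates as independent.
The complex kernel vector $\xi_*$ of $\phi_Z^T$ has $P(\xi_*)\ne0$ and $I_{\xi_*}=\{\bar y_1=0\}$.
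By \eqref{hyp}, $G=H=0$ on a hyperplane of $I_{\xi_*}$.
After adding a multiple of $w_2$ to $w_1$, this hyperplane is $y_2=0$. So $w_1$ is null and orthogonal to $w_2$ and $\bar w_2$.
With $\nu=y_2w_2+\bar y_1\bar w_2$ we get
$$G=\nu\cdot\nu,\qquad \bar G=\bar\nu\cdot\bar\nu,\qquad H=|w_1|^2y_1\bar y_1+\nu\cdot\bar\nu .$$
Where $G=\bar G=0$, we have $\nu=\bar y_1\nu_\pm$ and $\bar\nu=y_1\bar\nu_\pm$, for null vectors $\nu_\pm$ spanning the plane of $w_2,\bar w_2$.
For each choice of the two signs, $H$ is a positive multiple of $y_1\bar y_1$.
So the common zeros of $G,\bar G,H$ form four lines, none of them in $\Delta\subset\{y_1=\bar y_1=0\}$.
Lemma \ref{divide}(b) gives $C=0$. This finishes Case 3.

\section{Pencils with a real member of rank two}
We now complete the proof of Proposition \ref{key}. Let $\phi_Y$ be real of rank two.
Identify its image with $\C=\R^2$, let $W''$ be the orthogonal complement, and let $U''=\ker\phi_Y$. Write
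$$\phi_Yx=z,\qquad\phi_Xx=w+y\quad(w\in\C,\ y\in W''),\qquad\sigma=w\cdot\ri z .$$
Then $g_{YY}=|z|^2$, $g_{XY}=w\cdot z$ and $g_{XX}=|w|^2+|y|^2$.
Call $Y$ {\em split} if $y$ does not vanish on $U''$.
We identify $a\in\C$ with the covector $x\mapsto a\cdot z$.

For $\xi_*\in W''$, put $\epsilon=\phi_X^T\xi_*$ and $y_*=\epsilon(x)=y\cdot\xi_*$.
The vector $\xi=y_*\ri z-\sigma\xi_*$ lies in $N_x$, and
\begin{equation}\label{Pform}
\begin{gathered}
P_{YY}=y_*^2\pi_0,\qquad P_{XY}=y_*^2\pi_1-y_*\sigma l_1,\\
P_{XX}=y_*^2\pi_2-2y_*\sigma l_2+\sigma^2(\epsilon,\epsilon).
\end{gathered}
\end{equation}
Here the $\pi_j$ are quadratic and the $l_j$ are linear in $z$, with $\pi_0=(\ri z,\ri z)\neq0$ and $l_1=(\ri z,\epsilon)$.

If $d_W=3$, then $y_*$ does not divide $\sigma$, for otherwise $\{y_*=0,\ \xi\cdot z=0\}$ would be a second component of $I$.
If $d_W\ge4$ and $\sigma\ne0$, the same is true for generic $\xi_*$.

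\begin{lemma}\label{YY}
If $C_{YY}=0$ on $I$, then $[C]$ is constant.
\end{lemma}
\begin{proof}
By \eqref{aus}, $C_{XX}/2C_{XY}=r_Y=P_{XY}/P_{YY}$. Suppose $r_Y$ is not constant.
Then $\sigma\ne0$, and we choose $\xi_*$ so that $y_*$ does not divide $\sigma$. By \eqref{Pform},
$$y_*\bigl(\pi_0\,w\cdot z-|z|^2\pi_1\bigr)=-|z|^2\sigma l_1 .$$
Since $|z|^2$ does not divide $w\cdot z$, we can rescale so that $\pi_0=|z|^2$. Then $y_*$ divides $l_1$.

If $l_1\ne0$, this forces $\epsilon\in\C$. But $y_*=\epsilon\cdot z$ is not proportional to $l_1=\epsilon\cdot\ri z$.
So $l_1=0$ and $w\cdot z=\pi_1(z)$. Hence $w=Az$ for a real matrix $A$, and $Az\cdot z=A(\ri z)\cdot\ri z$.
This says that $r_Y$ is constant after all.
\end{proof}

\subsection*{Case 4: $d_W\ge4$}\

(a) {\bf $Y$ is split.} For generic $\xi_*\in W''$ we have $P(\xi_*)\ne0$ and $I_{\xi_*}+U''=U$. So Lemma \ref{line}(b) leaves two possibilities.

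The first is that $C(\cdot,\xi_*)=0$ on every $I_{\xi_*}$. Then $C(x,\cdot)$ vanishes on the hyperplane $N_x\cap W''$ of $N_x$.
Its values are therefore multiples of one form, which is orthogonal to all of $P(N_x)$, and in particular to $\theta^2$.
So $C_{YY}=0$, and Lemma \ref{YY} applies.

The second is that $r_Y$ is constant on every $I_{\xi_*}$.
These hyperplanes vary, and $\phi_Y$ is nonzero on the intersection of two generic ones. So $r_Y$ is constant on $U$.
Choosing $X$ with $g_{XY}=0$, we get $C_{YY}g_{XX}+C_{XX}g_{YY}=0$.
The forms $g_{XX},g_{YY}$ are coprime and have no common nonzero real zero.
By Case 1, every codimension-two component of $\Delta$ has nonzero real points.
So Lemma \ref{divide}(b) gives $C_{XX}=C_{YY}=0$, and $[C]$ is constant.

\medskip
(b) {\bf $Y$ is not split.} Then $y$ is a function of $z$, and $z\mapsto y$ is an isomorphism $\C\to W''$.
Write $w=z(r+\ri s)$. A vector $\ri z+\xi''$, with $\xi''\in W''$, lies in $N_x$ exactly when $\phi_X^T\xi''=\ri z(\rho+\ri s)$ for some $\rho\in\R$.

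As $\rho$ varies, $r'=P_{XY}/P_{YY}$ differs from $\rho$ by a constant, while $\det P/P_{YY}^2$ is fixed.
So $P(N_x)$ spans $\cS$, and by Lemma \ref{line}(a) it contains a multiple of $g(x)$. This gives
$$s^2+\frac{|y|^2}{|z|^2}=\frac{|\ri z\wedge(\phi_X^T(\ri z)-sz)|^2}{\pi_0^2},$$
where the norm on the right comes from the form on $U^*$. For generic $z$ this holds for all $s$.

The coefficient of $s^2$ shows that $\pi_0$ is a multiple of $|z|^2$.
Minimizing over $s$ then shows that $\phi_X^T(\ri z)\notin\C$ for every $z\ne0$.
So $w$ maps $U''$ onto $\C$, and $r,s,\rho$ are independent variables. Fix $z$ with $|z|=1$. Solving \eqref{aus} gives
$$2C_{XY}=(r+r')C_{YY},\qquad C_{XX}=(rr'-s^2-|y|^2)C_{YY}.$$
The entries of $C$ have degree at most two in $r,s,\rho$, so $C_{YY}=\kappa(z)$. The quadratic terms of $C_{XX}$ give
$$b\bigl(z(r+\ri s),z(\rho+\ri s)\bigr)=\kappa(z)(r\rho-s^2)$$
for a fixed real bilinear form $b$ on $\C$.
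Then $b(z,\ri z)=0$ for all $z$, so $b$ is a multiple of the dot product.
But $b(z,z)=\kappa=-b(\ri z,\ri z)$. Hence $\kappa=0$ and $C=0$, so this subcase does not occur.

\subsection*{Case 5: $d_W=3$}
Take $\xi_*$ to be a unit vector and write $y=y_*$. Now $\xi=y\,\ri z-\sigma\xi_*$ spans $N_x$.
We regard $C$ as the cubic $yC(x,\ri z)-\sigma C''(x)$, where $C''=C(\cdot,\xi_*)$.

Choose $Y$ split if possible. If this is not possible, rotate $\C$ and scale $X$ so that $y=\Im z$. Then
\begin{equation}\label{xstar}
w(x_*)=1\quad\text{for some }x_*\in U''.
\end{equation}
This is clear when $\dim U''=2$. When $\dim U''=1$, it says that $Y$ is a triple root of $\det\phi$. That holds because simple roots are split.

\medskip
(a) {\bf On $I$ we have $C_{YY}=y\kappa(z)$, with $\kappa$ quadratic.}
For $x\in U''$, the first equation of \eqref{aus} shows that $C_{YY}(x,\cdot)$ is a multiple of $f_X(x,\cdot)$.
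The multiple is constant because $\phi_X$ is injective on $U''$.
Subtracting it, we have $C_{YY}=y\kappa(z)-\sigma C''_{YY}(z)$.

We claim that $C''_{YY}$ vanishes where $y=0$. If $(\epsilon,\epsilon)\ne0$, this is the second equation of \eqref{aus} at $\xi_*$.

Suppose instead that $(\epsilon,\epsilon)=0$. Then $E=\{y=0\}$, $\beta^T\xi_*=0$ and $P=y^2P(\ri z)$.
For $e\in E$, the form $C''(e)$ is orthogonal to $g(e)$ and to $P(\ri z)$.
Extend $\xi_*$ to a section of $\ker\beta^T$ over $L$, and let $\chi X$ be the component of $\nabla_X\xi_*$ in $\C$.
Differentiating $\beta^T\xi_*=0$ gives $C''_{XX'}(e)=-\chi X\cdot\beta_{X'}e$.

If $\chi$ kills some $X'\ne0$, then $C''(e)$ is a multiple of the square of a covector annihilating $X'$.
Since $g_{X'X'}\not\equiv0$ on $E$, it is zero, and the claim follows.

If $\chi$ is invertible, use it to identify $T$ with $\C$. Then $A_e:X\mapsto\beta_Xe$ is symmetric, and
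$0=\langle A_e,g(e)\rangle=\tr A_e\det A_e$.
As $\dim E\ge2$, all $A_e$ are traceless. So $A_eX=a\bar X$, where $a:E\to\C$ is an isomorphism.
Now $\langle A_e,P(\ri z)\rangle=0$ reads $\Re(\bar a^3Y^2\nu)=0$, where $\nu$ is the sum of $a^2$ over an orthonormal basis of $E$.
So $\nu=0$ and $[P]$ is constant, which is excluded. This proves the claim.

Thus $C''_{YY}=ky$ for a constant $k$. If $Y$ is split, then $k=0$, because $C''_{YY}$ depends only on $z$.
Otherwise replace $x$ by $x+tx_*$, with $x_*$ as in \eqref{xstar}.
The coefficient of $t^3$ in $\langle C,g\rangle=0$ gives $k\Im z=2C''_{XY}(x_*)\Re z$, so again $k=0$.

By Lemma \ref{YY}, it remains to exclude $\kappa\ne0$. The first equation of \eqref{aus} is now
\begin{equation}\label{min}
y\kappa\,(|w|^2+y^2)-2C_{XY}\,w\cdot z+C_{XX}|z|^2=0 .
\end{equation}
We will evaluate it at a complex point $p$ where $z=w=0$ and $\bar z\ne0$.
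Such a point exists whenever $w\neq0$ on $U''$, and \eqref{min} gives $y^3\kappa=0$ there.

\medskip
(b) {\bf $Y$ is not split.} Then $y(p)\ne0$, so $\kappa(p)=0$, and we may scale $C$ so that $\kappa=|z|^2$.
By \eqref{min}, there is a linear form $\ell$ with
$$C_{XY}=|z|^2\ell,\qquad C_{XX}=2\ell\,w\cdot z-y(|w|^2+y^2).$$
Evaluating $\langle C,P\rangle=0$ at $p$ gives $\pi_0(p)=0$, so we may take $\pi_0=|z|^2$.
Then $\epsilon=\ri$, $l_1=\Re z$ and $(\epsilon,\epsilon)=1$, and $\langle C,P\rangle=0$ becomes
$$y^2\pi_2-2y\sigma l_2+\sigma^2-2\ell\,(y\pi_1-\sigma\Re z)+yC_{XX}=0 .$$
Setting $y=0$ gives $\sigma=-2\ell\Re z$ on that hyperplane.
The derivatives of $z,w,\sigma$ along $x_*$ are $0,1,-y$, so $\ell(x_*)=0$.
Differentiating the displayed identity along $x_*$ and dividing by $2y$ gives $\sigma=y(l_2-\Re w)$.
But $y$ does not divide $\sigma$, a contradiction.

\medskip
(c) {\bf $Y$ is split.} Let $x_*\in U''$ have $y(x_*)=1$, and replace $x$ by $x+tx_*$ in \eqref{min}.
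The coefficient of $t^3$ shows that $w(x_*)\ne0$ and that $w(x_*)\cdot z$ divides $\kappa$.
If $\dim U''\geq2$, these vectors $w(x_*)$ would include an affine line, which either contains $0$ or has infinitely many directions.
So $d_U=3$, with coordinates $z,y$.

Since $\kappa$ has real roots, $\kappa(p)\ne0$, and so $y(p)=0$.
Thus $w=\omega z+yw(x_*)$ with $\omega\in\C$, and $\omega$ is not real because no member has rank one.
After changing $X$ and rotating $\C$, we have $w=\ri z+ky$ with $k>0$.
Write $z=z_1+\ri z_2$ and $\kappa=kz_1c(z)$, and put $a=(1+k^2)y-2kz_2$.
Then $g_{XY}=kz_1y$ and $g_{XX}=|z|^2+ya$, and the solutions of \eqref{min} are
$$2C_{XY}=yca+\ell|z|^2,\qquad C_{XX}=kz_1y(\ell-c),\qquad \ell=\ell_0y+\ell_1(z).$$
Also $\phi_Y^T\xi=y\,\ri z$ and $\phi_X^T\xi=yz-|z|^2\epsilon$.
The coefficients of $y^4$, $y^2$ and $y$ in $\langle C,P\rangle=0$ are
\begin{align}
(1+k^2)\,c\,(z,\ri z)&=\ell_0kz_1(\ri z,\ri z),\label{e3}\\
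2kc\,(z^2,\epsilon)&=\ell_0|z|^2(\ri z,\epsilon)-\ell_1\,(z,\ri z),\label{e1}\\
kz_1c\,(\epsilon,\epsilon)&=-\ell_1\,(\ri z,\epsilon).\label{e0}
\end{align}
If $\ell_0=0$, they give in turn $(z,\ri z)=0$, $\epsilon\perp\C$ and $(\epsilon,\epsilon)=0$. Then $[P]$ is constant.

Suppose $\ell_0\ne0$. Since $(z,\ri z)$ has real roots, \eqref{e3} shows that $(\ri z,\ri z)$ does too, so the form $(\ ,\ )$ has rank one on $\C$.
Comparing linear factors in \eqref{e3}, we find that $(z,z)$ is a multiple of $z_1^2$ and that $(1+k^2)c=-\ell_0kz_2$.
The nullity of the form is one, so $(\epsilon,\epsilon)>0$, and \eqref{e0} gives $(1,\epsilon)\ne0$.
Now \eqref{e1} at $z=\ri$ gives $2kc(\ri)=\ell_0$. So $c(\ri)$ has the sign of both $\ell_0$ and $-\ell_0$, a contradiction.

This completes the proof of Proposition \ref{key}.

\section{Symmetric type}
\begin{prop}\label{sym}
If $\psi$ takes values in $\Pi$, then $M$ is of symmetric type.
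By Lemma \ref{divide}(a), this applies when the generic rank is at least three and $C=0$ on $I$.
\end{prop}
\begin{proof}
The plane $\mathfrak m=\{\Phi_X\}$ is parallel, so it is preserved by the curvature in \eqref{flat}.
Hence $\mathfrak g=\mathfrak m+[\mathfrak m,\mathfrak m]$ is a Lie algebra of Killing fields.
It is preserved by both $\nabla$ and $\Phi$, so it is constant.
Since $d\rR=[\Phi,\rR]$, the rulings lie in one orbit of the corresponding group.

Suppose $\mathfrak g$ is solvable. Write a basis of $\mathfrak m$ as $p\mapsto Ap+a$ and $p\mapsto Bp+b$.
The skew matrices $A,B$ commute, so the bracket is the translation by $e=Ab-Ba$.
The translations by $Ae$ and $Be$ lie in $\mathfrak m$, and they vanish because no member has rank one.
Since $e\in\im A+\im B$, it follows that $e=0$.

Choose the origin so that $a,b\in\ker A\cap\ker B$.
The reflection $\rR$ anticommutes with $A$ and $B$, so it acts as a complex conjugation on each of their nonzero weight spaces. This gives \eqref{heli}.

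Otherwise $\mathfrak g=\mathfrak{su}(2)$. The fixed points of the group form a nonempty affine subspace.
It is invariant under $\rR$, so it meets the ruling.
Since $\rR$ acts on $\mathfrak g$ as $-1$ on $\mathfrak m$ and $1$ on $[\mathfrak m,\mathfrak m]$, we obtain a cone $\rho(SU(2))E_0$.
\end{proof}

We can now treat the pencil postponed in \S2.

\begin{prop}\label{skew}
If the pencil is $L_1\oplus L_1^T$, then $M$ is of symmetric type, possibly for a different ruling.
\end{prop}
\begin{proof}
There is an isomorphism $\tau:U/\ker\phi\to W_1=\R^3$, unique up to scale, under which $\phi_Yx=Y\times x$ for $Y$ in a plane $T\subset\R^3$.
Thus $N_x=\R x\oplus W_0$. In suitable coordinates the entries of $g$ are $x_2^2+x_3^2$, $-x_1x_2$ and $x_1^2+x_3^2$, which form a regular sequence.
So \eqref{aus} gives $C(x,W_0)=0$ and $C(x,\tau x)=g(x)\times K$ for some $K\in\cS$.

Extend $Y$ to a vector field, choose a section $x_*$ with $\tau x_*=Y$, and differentiate $\phi_Yx_*=0$.
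Taking the product with $\tau x_*$ gives $C_{XY}(x_*,\tau x_*)=0$, which means $K_{YY}=0$.
As $Y$ is arbitrary, $K=0$ and $C=0$.

It follows that $\psi$ kills $\ker\phi$, takes values in $W_1$, and is skew on $\R^3$. So $\ker\phi$ and $W_1$ are parallel.
Differentiating $\phi_Xx\cdot\tau x=0$ shows that $\tau$ is parallel up to scale.

The metric of $E$ induces a parallel semidefinite form on $(U/\ker\phi)^*$, with matrix $\Gamma$.
By \eqref{flat}, the curvature of $U/\ker\phi$ is a nonzero multiple of $\Gamma J$, where $J$ is the cross product with the normal $\nu$ of $T$.
This curvature is traceless and conformal, hence skew. So $\Gamma=a+b\,\nu\nu^T$.
If $b\ne0$, the line of $\nu$ is parallel. Then so is $\Pi$, and Proposition \ref{sym} applies.

If $b=0$, scale $\tau$ to be an isometry.
The quadratic function $x+\xi\mapsto\tau x\cdot\xi$ on $\R^N$ is parallel and is killed by $\Phi$, so it does not vary along $L$. The same holds for $W_0$.
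Thus $M$ is open in the product of a Euclidean space with the cone $\{x\cdot\xi=0\}\subset\R^3\oplus\R^3$.
This cone is the $SO(3)$-orbit of $e_3^\perp\oplus\R e_3$.
\end{proof}

\section{Isotropic type}
In this section and the next, the hypotheses of Proposition \ref{key} are in force, and we no longer assume $\ker\phi=0$ or $W_0=0$.

\begin{prop}\label{isoprop}
If $[g]$ or $[P]$ is constant along each ruling, then either $M$ is of isotropic type or $[C]$ is constant along each ruling.
\end{prop}
\begin{proof}
The constant form is definite, since no member has rank one. It defines a complex coordinate $z$ on $L$.
Take $Z=\partial_z$, and write $\phi=\phi_z$, $\beta=\beta_z$ and $c=C_{zz}$. Then $C_{z\bar z}=0$ and $c\not\equiv0$ on $I$.

Suppose $[g]$ is constant, so that $G=0$. Then $\im\phi$ is isotropic and defines a complex structure on $W_1$.
The resulting circle action on $\xi$ preserves $I$. Under it $Q$ has weight $2$, while $c$ has weights $0,\pm1$.
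Taking positive weights in $\bar cQ+c\bar Q=0$ gives $Q=0$. So in all cases we may assume $Q=0$, that is, $\beta\beta^T=0$.

By Lemma \ref{divide}(a), $\nabla_{\bar z}\phi=k\phi+\bar k\bar\phi$. Differentiating $\beta\beta^T=0$ gives $k=0$, so
\begin{equation}\label{harm}
\nabla_{\bar z}\phi=0 .
\end{equation}
At $p=x+\xi$ we have $\Phi_z(p)\cdot\Phi_z(p)=G(x)+Q(\xi)$. So if $G=0$ we obtain \eqref{iso}.

Assume $G\ne0$, and consider the equation $\bar cG+c\bar G=0$.
The isotropic space $\im\beta^T$ provides complex coordinates $y\in\C^r$ on $E/(E\cap\ker\phi)$, where $\ker\phi$ still denotes the common kernel of the pencil.
If $\ker\phi\not\subset E$, the circle action on $y$ gives a contradiction as above.
So $x_0,y$ are coordinates on $U/\ker\phi$, and $G$ is a polynomial in $x_0$ and $y$.

If $G$ and $\bar G$ were coprime, Lemma \ref{divide}(b) would give a codimension-two component of $\Delta$ on which both vanish.
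It has no real points outside $\ker\phi$, so it is the kernel of a non-real member of rank two. Then $2r+1=d_U\le4$, so $r=1$.
Now $\phi_z$ has rank two, and there are at most three members of rank two. So the component is the $y$-axis or the $\bar y$-axis.
Hence $G$ has no $y^2$ term, and $x_0$ divides both $G$ and $\bar G$.

So $G$ and $\bar G$ do have a common factor, which can only be $x_0$. Write $G=x_0\lambda(x)$.
If $\lambda$ is a multiple of $x_0$, then $[C]$ is constant. We show that the other possibility cannot occur on an open set of $L$.

We have $\beta^T\beta=0$ and $\beta^T\phi x=x_0\epsilon$, where $\epsilon\ne0$ and $\lambda(e)=2\epsilon\cdot e$ for $e\in E$.
Applying Lemma \ref{divide}(b) to $\bar\lambda c+\lambda\bar c=0$ gives a real vector $m\in W$ with
$$\nabla_z\phi=k_1\phi+k_2\bar\phi+\ri\lambda\otimes m .$$
Differentiating $\beta e\cdot\beta e=0$ gives $k_2|\beta e|^2+\ri\lambda(e)\,m\cdot\beta e=0$.
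The first term is Hermitian in $y$ and the second is holomorphic, so $k_2=0$ and $\beta^Tm=0$.

By \eqref{harm}, $\nabla_{\bar z}\lambda=0$. Put $m'=\nabla_{\bar z}m$ and $\kappa=\partial_{\bar z}k_1$.
Computing $\nabla_{\bar z}\nabla_z\phi$ from \eqref{flat} gives
\begin{equation}\label{cod}
\kappa\,\phi x+\ri\lambda(x)m'=\bar\beta\beta^T\phi x-2\beta\bar\beta^T\phi x .
\end{equation}
Taking $x\in E$ shows that $m'\in\im\beta$. Applying $\beta^T$ then gives $\kappa\epsilon=\beta^T\bar\beta\epsilon$, so $\kappa=|\bar\beta\epsilon|^2/|\epsilon|^2>0$.
Taking $x=\bar\epsilon$ gives $2\ri|\epsilon|^2m'=-3\kappa\beta\bar\epsilon$. Hence $m'\cdot\phi x\ne0$ when $x_0\ne0$.

On the other hand, \eqref{cod} shows that $\phi x\in\im\beta+\im\bar\beta$, so $m\cdot\phi x=0$ identically.
Differentiating with \eqref{harm} gives $m'\cdot\phi x=0$, a contradiction.
\end{proof}

\section{Lawson type}
\begin{prop}\label{lawprop}
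If $[C]$ is constant along each ruling, then $M$ is of isotropic type or of Lawson type.
\end{prop}
\begin{proof}
The form $C$ is indefinite. Take coordinates $u,v$ along its null directions.
By \eqref{aus} and Lemma \ref{divide}(a), $g_{uv}=P_{uv}=0$ and
\begin{equation}\label{net}
\psi_{uu}=a\phi_u+b\phi_v,\qquad\psi_{vv}=c\phi_u+d\phi_v
\end{equation}
for functions $a,b,c,d$ on $L$.
Thus the Killing fields $X=\Phi_u$ and $Y=\Phi_v$ are orthogonal at every point of $\R^N$.
Let $A,B$ be their linear parts. The gradient of $X\cdot Y=0$ gives $AY+BX=0$. So $A$ and $B$ anticommute, and $[X,Y]$ is orthogonal to $X$ and $Y$.

By \eqref{flat} and \eqref{net}, the quadratic functions $\sE=|X|^2$ and $\sG=|Y|^2$ on $\R^N$ satisfy
\begin{equation}\label{EG}
\sE_u=2a\sE,\quad\sE_v=-2b\sG,\quad\sG_u=-2c\sE,\quad\sG_v=2d\sG .
\end{equation}
If they are proportional, then $[g]=[P]$ is constant along each ruling, and $M$ is of isotropic type by \eqref{harm}.
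So assume that they are independent. By \eqref{EG}, their span does not depend on $(u,v)$.

\medskip
(a) {\bf Splitting.} The operators $A^2,B^2$ commute with $A$, $B$ and the linear part of $\rR$.
Their joint eigenspaces $V_0=\ker A\cap\ker B,\ V_1,V_2,\dots$ are constant.

Take the origin at a minimum point of $\sE+\sG$. There $AX+BY=0$ and $AY+BX=0$, so $X$ and $Y$ lie in $V_0$.
The origin is then a critical point of both $\sE$ and $\sG$, for all $(u,v)$.
Since $\rR$ preserves $\sE+\sG$, it preserves the minimum set $V_0$.
So the ruling is a product of linear subspaces of the $V_j$ with $j\ge1$, and of an affine subspace $s_0(u,v)+\R^l$ of $V_0$.
Here $\R^l$ is fixed and $s_0\perp\R^l$.

For $j\ge1$ let $s_j$ be the restriction of $\rR$ to $V_j$. Since $d\rR=2\Phi\rR$, the operators $s=s_j$, $s_u$, $s_v$ anticommute.
Their squares are scalars $1,\sE_j,\sG_j$, and
\begin{equation}\label{seq}
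s_{uu}=as_u+bs_v-\sE_js,\qquad s_{vv}=cs_u+ds_v-\sG_js .
\end{equation}
So the span of $s,s_u,s_v,s_{uv}$ is constant.
Differentiating the anticommutation relations and using \eqref{seq} shows that any two elements of this span have scalar anticommutator.
It is therefore a Clifford system of dimension at most four, and $s_j$ is a map into its unit sphere.
We regard $s_j$ as a map into $S^3$, with induced metric $\sE_jdu^2+\sG_jdv^2$.

The map $s_0$ satisfies \eqref{seq} without the last terms, and has induced metric $\sE_0du^2+\sG_0dv^2$.
Each pair $(\sE_j,\sG_j)$ with $j\geq0$ solves \eqref{EG}, and the pairs are not all proportional.

Suppose that no $s_j$ with $j\ge1$ is an immersion, so that each depends on $u$ alone or on $v$ alone.
If only one kind occurs, then $\phi_u$ or $\phi_v$ has rank one.
If both occur, we can reparametrize so that $a=b=c=d=0$. Then $\partial_u\partial_vs_0=0$ and $C=0$.
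So we may assume that $s_1$ is an immersion. By \eqref{seq}, it is a minimal surface in asymptotic coordinates.

\medskip
(b) {\bf The coefficients depend on one variable.}
Write a second, independent solution of \eqref{EG} as $(p\sE_1,q\sG_1)$. Then $p=p(v)$ and $q=q(u)$.
Moreover $(p-q)\sE_1$ depends only on $u$, and $(p-q)\sG_1$ only on $v$.
After reparametrizing, and changing the signs of $p,q$ if necessary, we have $\sE_1=\sG_1=1/h$ with $h=p-q$.

The Hopf differential of $s_1$ is holomorphic and imaginary, hence constant. So the Gauss equation reads
$$h\,(h_{uu}+h_{vv})-h_u^2-h_v^2=2h-2m^2h^3$$
with $m$ constant. Suppose neither $p$ nor $q$ is constant, and write $(p')^2=F_1(p)$ and $(q')^2=F_2(q)$. Then
$$\tfrac12\bigl(F_1'(p)-F_2'(q)\bigr)h-F_1(p)-F_2(q)=2h-2m^2h^3 .$$
Applying $\partial_p\partial_q$ shows that $F_1,F_2$ are polynomials. Setting $p=q$ gives $F_2=-F_1$.
But then the left side is divisible by $h^3$, a contradiction.

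By symmetry we may assume that $q$ is constant.
Then $a=c=0$ and $b=b(v)$, and we can reparametrize $v$ so that $d=0$.

\medskip
(c) {\bf Integration.} Now each $\sG_j=\omega_j^2$ is constant, and each $\sE_j$ depends only on $v$.
If $j\ge1$ and $\omega_j=0$, then $s_j$ is a great circle traversed at constant speed.

If $j\ge1$ and $\omega_j\ne0$, then $s_j=\cos(\omega_jv+\delta_j)e_1(u)+\sin(\omega_jv+\delta_j)e_2(u)$, where $e_1,e_2$ are orthonormal and $e_1'\perp e_2$.
As $\sE_j$ is independent of $u$, we can choose the constant $\delta_j$ so that $e_1',e_2'$ are orthogonal, with constant lengths $\lambda_j,\mu_j$.
By \eqref{seq}, $e_1''=-\lambda_j^2e_1$ and $e_2''=-\mu_j^2e_2$. So $s_j$ is given by \eqref{lawson}, with $v$ shifted, and
$$2\omega_jb=(\lambda_j^2-\mu_j^2)\sin(2\omega_jv+2\delta_j).$$

Since $\partial_v^2s_0=0$, the function $\partial_v\sE_0=-2b\,\omega_0^2$ is a polynomial in $v$.
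So $b\,\omega_0=0$ and $\partial_u^2s_0=0$, and we may take $s_0=(\kappa u,\kappa'v)$.

If $b=0$, we obtain condition (a) of the Introduction, the phases $\delta_j$ being absorbed by rotations.
If $b\ne0$, all the sinusoids above agree. After an affine change of $v$ we obtain condition (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The classification follows from Lemma \ref{small} and Propositions \ref{key}, \ref{sym}, \ref{skew}, \ref{isoprop} and \ref{lawprop}.

For the converse, class (1) is clearly austere.
In classes (2) and (3), the reflection in a ruling preserves the submanifold and reverses all normal vectors along that ruling. This implies austerity, as in \cite{IST}.
In class (4), $g$ and $P$ are multiples of $dz\,d\bar z$ and $C_{z\bar z}=0$.
In class (5), the maps \eqref{lawson} and $(\kappa u,\kappa'v)$ have orthogonal partial derivatives and satisfy the equations of the last proof, with $a=c=d=0$ and a common $b$.
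So $g_{uv}=P_{uv}=0$ and $C_{uu}=C_{vv}=0$. In these two classes Proposition \ref{crit} applies.
\end{proof}

\section{Dimension four}
\begin{proof}[Proof of Theorem \ref{four}]
Here $\dim U=3$. Outside the cases of Lemma \ref{small} we have $\ker\phi=0$, so the rulings have no common point.
This excludes the $SU(2)$-cones of Proposition \ref{sym}, and the cone in Proposition \ref{skew} needs $n\ge5$.

In the Lawson type, $s_1$ is an immersion whose Clifford system has two-dimensional eigenspaces.
So $s_1$ gives polar coordinates on $S^2$, $V_1=\C^2$, and the rulings are parallel to complex lines.
Then $M$ is the graph $t=\kappa\arg(z_2/z_1)$, up to rescaling $\kappa$. This is a two-parameter helicoid.

In the isotropic type, $\im\beta_z^T$ is one of the two null lines of $E\otimes\C$. It is parallel and is killed by $\beta_z$.
So the conjugate line is spanned by a holomorphic vector $\epsilon$.
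By solving a $\bar\partial$-equation, choose a point $x$ on each ruling so that $x_z\cdot\epsilon=0$.
Then $\nabla_zx$ is a multiple of $\epsilon$, so the $W$-component of $x_{z\bar z}$ vanishes by \eqref{harm}.
Its $E$-component is real and orthogonal to $\epsilon$, so it vanishes too.
Hence $x=\Re h$ with $h$ holomorphic, and $G=0$ shows that $h',\epsilon,\epsilon'$ span an isotropic subspace. This gives \eqref{weier}.

Finally let $N=5$. Isotropic subspaces of $\C^5$ have dimension at most two, so the tangent space of \eqref{weier} is constant along the rulings.
A generalized helicoid in codimension one also has Gauss map of rank at most two.
So a hypersurface with nondegenerate Gauss map has the form \eqref{heli}, with $\ell_1,\ell_2$ independent and $\ell=a\ell_1+b\ell_2$.
Its shape operator has $C=0$ and $\det B$ a nonzero multiple of $ab$. This gives \eqref{graph}.
\end{proof}

\begin{remark}
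When $n=4$, $\ell$ is invertible and $\ell_1,\ell_2$ are independent, \eqref{heli} is the possibly oblique product of two helicoids found in \cite{II}.
Formula \eqref{weier} is an explicit counterpart of the twistor constructions of that paper.
The orthogonal product of two helicoids is also K\"ahler, and its rulings are not complex lines.
It should therefore be read as an exception to the assertion $E=\mathsf J(E)$ in \cite[Theorem 1]{II}.
\end{remark}

\end{document}
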